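\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sz}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Exponential-type integrators of optimal complexity]{Exponential-type integrators of optimal complexity for semilinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
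We construct explicit integrators for $i\partial_tu=-\Delta u+\mu|u|^{2p}u$ on $\T^d$ that converge with any prescribed order in time without loss of regularity. With $N$ Fourier modes per direction, one step costs $O(N^d)$ operations. Convergence holds in $H^r$ for all $d$ and $p$ and all $r>\max\{0,d/2-1/p\}$. A variant with fixed step size computes solutions in $H^{r+\gamma}$, for any $\gamma>0$, with error $O(N^{-\gamma})$ in $O(N^d)$ operations in total. We prove that no deterministic algorithm has a better rate. For solutions in $H^s$ with $s>d/2$, a randomized correction extends the upper bound to all $0<r<s$.
\end{abstract}

\maketitle

We consider the semilinear Schr\"odinger equation
\begin{equation}\label{nls}
i\partial_tu=-\Delta u+\mu|u|^{2p}u,\qquad (t,x)\in[0,T]\times\T^d,\quad p\in\mathbb N,\quad \mu\in\R .
\end{equation}
A solution in $H^{r+\gamma}$ is approximated in $H^r$, with error $O(N^{-\gamma})$, by its $O(N^d)$ Fourier modes of size at most $N$. We ask how many operations are needed to reach this accuracy from the initial value. Let us first recall what is known.

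\medskip
\emph{Integrators for $r>d/2$.} Ostermann and Schratz \cite{OS} introduced the scheme
\begin{equation}\label{OS}
u^{n+1}=\e^{i\tau\Delta}\Big[u^n-i\mu\tau\,(u^n)^{p+1}\,\varphi_1(-2i\tau\Delta)\big(\overline{u^n}\big)^p\Big],\qquad \varphi_1(z)=\frac{\e^z-1}{z}.
\end{equation}
They proved the error bound $c\tau^\gamma$ in $H^r$ for solutions in $H^{r+\gamma}$, where $r>d/2$ and $0<\gamma\le1$. This bound reaches the level $N^{-\gamma}$ when $\tau\sim1/N$, that is, after $O(N^{d+1}\log N)$ operations. For the cubic equation, second order is known with a loss of two derivatives \cite{KOS,OWY}, and in one dimension so is third order with the same loss \cite{LWW}. Schemes of arbitrary order, again with a loss, are derived in \cite{BS}. Wu and Yao \cite{WY} obtained first order without loss when $d=p=1$ and $r>3/2$.

\medskip
\emph{Integrators for rougher solutions.} For the cubic equation with $d=1$ and solutions in $H^1$, first order in $L^2$ is proved in \cite{Ruff}, and up to a logarithm in \cite{LW}. Discrete Bourgain spaces give small positive orders for solutions in $H^s$, $s>0$, in one and two dimensions \cite{ORS,JORS}. For $d=p=1$, Cao, Li, Wu and Yao \cite{CLWY} recently reached the order $3s/2-\epsilon$ in $L^2$ if $0<s\le1/2$, and the order $(1+s)/2$ if $1/2<s\le1$. Their algorithm updates the high modes only once. For $s\le1/2$ it attains the error $N^{-s+\epsilon}$ at almost linear cost, while for $s=1$ its cost is of order $N^{3/2}$. We know of no other case of \eqref{nls} in which almost linear total cost has been obtained.

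\medskip
These methods approximate the oscillatory phases in Duhamel's formula so that the result can be evaluated by the fast Fourier transform. We instead \emph{integrate all phases exactly and discard most of the frequency interactions}. The remaining ones are few enough to be summed directly. Let
\[
r_*=\max\Big\{0,\ \frac d2-\frac1p\Big\},
\]
so that $r>r_*$ is the whole range of positive, scaling-subcritical Sobolev indices. For every $r>r_*$, $\gamma>0$ and $\omega>0$ we obtain an explicit scheme with
\begin{equation}\label{main}
\|u(t_n)-u^n\|_r\le c\,(\tau^\omega+N^{-\gamma})\qquad\text{for solutions in }H^{r+\gamma},
\end{equation}
at a cost of $O(N^d)$ operations per step (Corollary~\ref{cor}). The order $\omega$ in time persists for $\gamma=0$. There is also a scheme for which the term $\tau^\omega$ is absent. It works with a fixed step size, so that \emph{the accuracy $N^{-\gamma}$ costs $O(N^d)$ operations in total}, and this is optimal (Theorem~\ref{thm:opt}).

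Several ingredients come from earlier work. Direct summation of a convolution over a hyperbolic cross is due to Faou, Nobile and Vuillot \cite{FNV}, who evaluate a product of functions in weighted Wiener algebras at cost $N^d$ times a power of $\log N$. Tree expansions of the solution appear in \cite{Christ} and, for numerical purposes, in \cite{BS}. Our multilinear estimate follows Bourgain \cite{Bour} and rests on \cite{BD}. Writing a scheme as a continuous integral equation is an idea of \cite{LWkdv}, also used in \cite{CLWY}. The contribution of this paper is a truncation of the whole tree expansion that has linear cost at all orders simultaneously, together with its error analysis in the subcritical range.

Our results concern asymptotic operation counts in exact arithmetic. The constants may be large, and we report no numerical experiments. For error norms with $r\le r_*$ we have only a partial result, which uses randomization (Section~\ref{sec:weak}).

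Throughout, $\T=\R/2\pi\Z$ and $q=2p+1$. For $k\in\Z^d$, let $\sz{k}$ be the smallest of the dyadic numbers $1,2,4,\dots$ that exceeds $|k|_\infty$. We use the norm $\|f\|_\sigma^2=\sum_k\sz{k}^{2\sigma}|\hat f_k|^2$ on $H^\sigma$. The Fourier projections $P_M$, $P_{\le M}$, $P_{>M}$ and $P_E$ retain the modes with $\sz k=M$, $\sz k\le M$, $\sz k>M$ and $\sz k\in E$, respectively. A \emph{solution in $H^s$} is a mild solution with $\e^{-it\Delta}u\in H^{\beta'}(0,T;H^s)$ for some $\beta'>1/2$. This is the usual class of the local theory, and for $s>d/2$ it contains every mild solution in $C([0,T];H^s)$. Constants $C$ depend only on $d,p,\mu$, the Sobolev indices and the parameters $\kappa,\Lambda$ introduced below. Constants $c$ may also depend on $T$, on the order of the scheme and on bounds for the solution. Neither depends on $\tau$ or $N$.

\section{Sparse exponential-type integrators}

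Write $z^{(j)}=z$ for odd $j$ and $z^{(j)}=\bar z$ for even $j$. The twisted variable $v(t)=\e^{-it\Delta}u(t)$ satisfies $\partial_tv=F(v)$, where $F(v)=F(v,\dots,v)$ and
\begin{equation}\label{F}
F(v_1,\dots,v_q)(t)=-i\mu\,\e^{-it\Delta}\prod_{j=1}^q\big(\e^{it\Delta}v_j(t)\big)^{(j)}.
\end{equation}
Fix $\kappa>1$. The \emph{leading position} of a tuple $\kk=(k_1,\dots,k_\nu)\in(\Z^d)^\nu$ is the first index $j$ at which $\sz{k_j}$ is largest. With this $j$, the \emph{weight} of $\kk$ is
\begin{equation}\label{W}
W(\kk)=\sz{k_j}\prod_{a\ne j}\sz{k_a}^\kappa .
\end{equation}
We begin with the simplest scheme and then pass to the general one.

\subsection{A first-order scheme for the cubic equation}
Let $p=1$. Freezing $v$ in Duhamel's formula and integrating in time gives a sum over all triples $\kk=(k_1,k_2,k_3)$, with phase $\Omega=2(k_1-k_2)\cdot(k_3-k_2)$. We keep only the triples of small weight:
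\begin{equation}\label{first}
u^{n+1}=\e^{i\tau\Delta}\Big[u^n-i\mu\tau\sum_{W(\kk)\le N}\varphi_1(i\tau\Omega)\,
\hat u^n_{k_1}\overline{\hat u^n_{k_2}}\,\hat u^n_{k_3}\,\e^{i(k_1-k_2+k_3)\cdot x}\Big].
\end{equation}
Since $\Omega$ is not approximated, the time error involves no additional derivatives. We will see that the sum has $O(N^d)$ terms for every $\kappa>1$, and that the omitted terms are of size $N^{-\gamma}$ if $\kappa$ is close to $1$.

\subsection{General nonlinearities and higher order}
A \emph{tree} is either the single leaf $\bullet$ or an ordered tuple $\cT=(\cT_1,\dots,\cT_q)$ of trees. Its number of inner vertices is denoted by $\ell=|\cT|$, and it has $\nu=2p\ell+1$ leaves. Listing the vertices in preorder and recording which are leaves shows that there are at most $2^{q\ell}$ trees with $|\cT|=\ell$. For $\kk\in(\Z^d)^\nu$ put
\[
\Sigma\kk=k_1-k_2+\dots+k_\nu,\qquad \hat f_\kk=\prod_{a=1}^\nu\big(\hat f_{k_a}\big)^{(a)}.
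\]
For $\cT=(\cT_1,\dots,\cT_q)$, split $\kk$ into the consecutive blocks $\kk^1,\dots,\kk^q$ that belong to the subtrees. Each block has odd length, so $\Sigma\kk=\sum_j(-1)^{j-1}\Sigma\kk^j$ and $\hat f_\kk=\prod_j(\hat f_{\kk^j})^{(j)}$. Define $c_\bullet=1$ and
\begin{equation}\label{coef}
c_\cT(t,\kk)=-i\mu\int_0^t\e^{i\xi\Omega}\prod_{j=1}^qc_{\cT_j}(\xi,\kk^j)^{(j)}\dd\xi,\qquad
\Omega=|\Sigma\kk|^2+\sum_{j=1}^q(-1)^j|\Sigma\kk^j|^2 .
\end{equation}
Iterating Duhamel's formula with $v(0)=f$ produces the series
\begin{equation}\label{series}
v(t)=\sum_{\cT}\sum_{\kk}c_\cT(t,\kk)\,\hat f_\kk\,\e^{i\Sigma\kk\cdot x}.
\end{equation}
Given $m\in\mathbb N\cup\{\infty\}$, $\Lambda\ge1$ and $N\ge1$, our scheme is $u^0=P_{\le N}u(0)$ and
\begin{equation}\label{scheme}
u^{n+1}=\e^{i\tau\Delta}\Big[u^n+\sum_{1\le|\cT|\le m}\ \sum_{\Lambda^{|\cT|}W(\kk)\le N}c_\cT(\tau,\kk)\,\hat u^n_\kk\,\e^{i\Sigma\kk\cdot x}\Big].
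\end{equation}
For $p=m=\Lambda=1$ this is \eqref{first}. For $m=\infty$ we always take $\Lambda>1$. The sum is then finite, and interactions of large weight are automatically treated with lower order than those of small weight. Since $\sz{\Sigma\kk}\le\prod_a\sz{k_a}\le W(\kk)$, we have $u^n=P_{\le N}u^n$ for all $n$.

\subsection{Computational cost}
We count arithmetic operations, comparisons, memory accesses and evaluations of the exponential function.

\begin{lemma}[Cost]\label{lem:cost}
There is $\Lambda_0=\Lambda_0(d,p,\kappa)>1$ with the following property. If $m<\infty$ or $\Lambda\ge\Lambda_0$, then one step of \eqref{scheme}, including the computation of all coefficients, takes at most $cN^d$ operations.
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $d,p,\kappa$. Fix a tree with $\ell\ge1$ inner vertices and put $L=N\Lambda^{-\ell}$. Trees with $L<1$ contribute nothing and are skipped.

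To list the tuples with $W(\kk)\le L$, choose a position $j$. Let the $k_a$ with $a\ne j$ run over all values with $\prod_{a\ne j}\sz{k_a}^\kappa\le L$, and let $k_j$ run over the cube $\sz{k_j}\le L\prod_{a\ne j}\sz{k_a}^{-\kappa}$. Retain the tuple if $j$ is its leading position. As $\#\{k:\sz k\le M\}\le(2M)^d$ and $\kappa>1$, the number of tuples visited is at most
\[
\nu\,(2L)^d\Big(\sum_{k\in\Z^d}\sz k^{-\kappa d}\Big)^{\nu-1}\le C^\ell L^d .
\]
The enumeration consists of nested loops over nonempty cubes, so it costs $C^\ell L^d$ operations as well.

For fixed $\kk$, the function $c_\cT(\cdot,\kk)$ is a sum of at most $2^\ell$ terms of the form $g(t)\e^{i\Omega't}$, where $\Omega'\in\Z$ and $g$ is a polynomial of degree at most $\ell$. Indeed, by induction the integrand in \eqref{coef} has at most $2^{\ell-1}$ such terms, of degree at most $\ell-1$. Each has an explicit primitive of the same form, and the lower limit adds one constant. This recursion computes $c_\cT(\tau,\kk)$ in $C^\ell$ operations.

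Summing over the trees, one step costs at most $CN^d\sum_{0\le\ell\le m}(C\Lambda^{-d})^\ell$ operations.
\end{proof}

\section{Error analysis}

In this section $r>r_*$, $\gamma\ge0$ and $s=r+\gamma$. We choose $\kappa>1$ and an auxiliary index $\rho$ such that
\begin{equation}\label{rho}
r_*<\rho<r-(\kappa-1)\gamma .
\end{equation}
This is always possible. If $r>d/2$, one can even take $\rho>d/2$.

We work with two scales of spaces $Y^\sigma$, $Z^\sigma$ and an exponent $\theta\in(0,1]$:
\[
\begin{array}{lll}
Y^\sigma=Z^\sigma=L^\infty(\R;H^\sigma), & \theta=1, & \text{if }\rho>d/2,\\[2pt]
Y^\sigma=H^{\beta}(\R;H^\sigma),\quad Z^\sigma=H^{-\beta}(\R;H^\sigma), & \theta=1-2\beta, & \text{if }\rho\le d/2 .
\end{array}
\]
The number $\beta\in(0,1/2)$ is chosen in the next proof and depends only on $d,p,\rho$. For $0<h\le1$ and an interval $I$ with left endpoint $t_I$, put
\[
\cJ_hg(t)=\int_{h\lfloor t/h\rfloor}^tg(\xi)\dd\xi,\qquad \cI_Ig(t)=\one_I(t)\int_{t_I}^tg(\xi)\dd\xi .
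\]

\begin{lemma}\label{lem:spaces}
For $\sigma\ge\rho$, $0<h\le1$ and $|I|\le1$ we have
\begin{gather}
\|F(v_1,\dots,v_q)\|_{Z^\sigma}\le C\sum_{j=1}^q\|v_j\|_{Y^\sigma}\prod_{a\ne j}\|v_a\|_{Y^\rho},\label{a}\\
\|\cJ_hg\|_{Y^\sigma}\le Ch^\theta\|g\|_{Z^\sigma},\qquad \|\cI_Ig\|_{Y^\sigma}\le C|I|^\theta\|g\|_{Z^\sigma},\label{b}\\
\|\one_Iv\|_{Y^\sigma}\le C\|v\|_{Y^\sigma},\qquad \|\one_If\|_{Y^\sigma}\le C\|f\|_\sigma,\qquad \Big\|\int_Ig\Big\|_\sigma\le C\|g\|_{Z^\sigma},\label{c}
\end{gather}
where $f\in H^\sigma$ does not depend on time.
\end{lemma}

\begin{proof}
If $\rho>d/2$, then \eqref{a} follows from Young's inequality and $\sum_k|\hat f_k|\le C\|f\|_\rho$, and the other bounds are immediate. So let $\rho\le d/2$. We use two standard facts on Sobolev spaces on the line \cite{Str}. First, for $0\le\beta<1/2$, the functions $\one_I$ are uniformly bounded multipliers on $H^\beta(\R)$. Second, the squared norm in any $H^{\beta'}(\R)$, $\beta'\in\R$, is equivalent to the sum of the squared norms of smooth localizations to unit intervals.

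\emph{Proof of \eqref{b} and \eqref{c}.} These operators act on each Fourier mode separately, so it suffices to treat scalar functions. The first fact gives the first two bounds in \eqref{c}, and the third is dual to the second. A primitive of $g\in H^{-\beta}$ lies locally in $H^{1-\beta}$, which embeds into $H^\beta$ and into the continuous functions. On a bounded interval, $\cJ_1g$ arises from such a primitive by subtracting finitely many point values multiplied by indicator functions. Localizing and summing, we get $\|\cJ_1g\|_{H^\beta}\le C\|g\|_{H^{-\beta}}$. Moreover $\cJ_hg(t)=h\,\cJ_1[g(h\,\cdot)](t/h)$ and
\[
\|g(h\,\cdot)\|_{H^{-\beta}}\le h^{-1/2-\beta}\|g\|_{H^{-\beta}},\qquad
\|g(\cdot/h)\|_{H^{\beta}}\le h^{1/2-\beta}\|g\|_{H^{\beta}} .
\]
This proves the first bound in \eqref{b}. The second follows because $\cI_I$ is a translate of $\one_{[0,h)}\cJ_h$ with $h=|I|$.

\emph{Proof of \eqref{a}.} Let $Q\subset\Z^d$ be a cube of side $M\ge1$, and let $P_Q$ be the corresponding projection. The Strichartz estimate of Bourgain and Demeter \cite[Theorem 2.4]{BD} states that, for $2\le\alpha<\infty$ and $\epsilon>0$,
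\[
\|\e^{it\Delta}P_Qf\|_{L^\alpha([0,1]\times\T^d)}\le C_{\alpha,\epsilon}M^{\zeta(\alpha)+\epsilon}\|P_Qf\|_0,\qquad
\zeta(\alpha)=\max\Big\{0,\frac d2-\frac{d+2}\alpha\Big\}.
\]
Here small $\alpha$ are covered by H\"older's inequality, and arbitrary centres of $Q$ by Galilean invariance. Fourier inversion in time, the Cauchy--Schwarz inequality and summation over unit intervals give
\begin{equation}\label{transfer}
\|\e^{it\Delta}P_Qv(t)\|_{L^\alpha(\R\times\T^d)}\le CM^{\zeta(\alpha)+\epsilon}\|P_Qv\|_{H^{\beta'}(\R;L^2)}
\end{equation}
for every $\beta'>1/2$. By Bernstein's inequality and Sobolev embedding in time, the left-hand side is also at most $CM^{d/2}\|P_Qv\|_{H^{1/2-1/\alpha}(\R;L^2)}$. Interpolate between the two bounds with a small weight on the second, and take $\beta'$ close to $1/2$. It follows that for every $\epsilon>0$, \eqref{transfer} also holds with some $\beta<1/2$ in place of $\beta'$. We fix one such $\beta$ for $\epsilon=(\rho-r_*)/4$ and the two exponents
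\[
\alpha_1=\frac{2(d+2)}d,\qquad \alpha_2=p(d+2).
\]
They satisfy $2/\alpha_1+2p/\alpha_2=1$, $\zeta(\alpha_1)=0$ and $\zeta(\alpha_2)=r_*$. In particular, $\e^{it\Delta}v\in L^{\alpha_2}(\R\times\T^d)$ for $v\in Y^\rho$. Since $\alpha_2\ge q$, the product in \eqref{F} is locally integrable.

Now pair $F(v_1,\dots,v_q)$ with $v_0\in Y^{-\sigma}$, and split the frequency tuples according to their leading position $j$. Fix the dyadic sizes $M_a$ of the other frequencies and let $M=\max_{a\ne j}M_a$. Then $v_j$ is replaced by a projection $\tilde v_j$ onto modes with $\sz k\ge M$. Tile $\Z^d$ by cubes $Q$ of side $M$. The piece $P_Q\tilde v_j$ interacts only with the modes of $v_0$ in a cube $Q'$ of side $CM$. The cubes $Q'$ have bounded overlap, and $\sz{k_0}\le C\sz k$ whenever $k_0\in Q'$, $k\in Q$ and $\sz k\ge M$. Place these two factors in $L^{\alpha_1}$ and the others in $L^{\alpha_2}$. The contribution is then at most
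\[
CM^{2\epsilon}\sum_Q\|P_{Q'}v_0\|_{Y^{-\sigma}}\|P_Qv_j\|_{Y^\sigma}\prod_{a\ne j}M_a^{r_*+\epsilon-\rho}\|v_a\|_{Y^\rho}
\le C\|v_0\|_{Y^{-\sigma}}\|v_j\|_{Y^\sigma}\prod_{a\ne j}M_a^{-\epsilon}\|v_a\|_{Y^\rho}.
\]
Summing over the $M_a$ and over $j$ proves \eqref{a}.
\end{proof}

Next we express the scheme in these spaces. For $0<\tau\le1$ define real-multilinear maps, with one argument for each leaf, by $V_\bullet(w)=w$ and
\[
G_\cT=F(V_{\cT_1},\dots,V_{\cT_q}),\qquad V_\cT=\cJ_\tau G_\cT\qquad\text{for }\cT=(\cT_1,\dots,\cT_q).
\]
For a set $\cS$ of $\nu$-tuples of dyadic numbers, put
\[
G_\cT^\cS(w_1,\dots,w_\nu)=\sum_{(M_1,\dots,M_\nu)\in\cS}G_\cT(P_{M_1}w_1,\dots,P_{M_\nu}w_\nu).
\]
If all arguments equal $w$, we write $G_\cT^\cS(w)$. The weight \eqref{W} and the leading position depend only on the sizes $M_a=\sz{k_a}$, so we may regard them as functions of dyadic tuples. Let
\[
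G(w)=\sum_{|\cT|\ge1}G_\cT(w),\qquad G^N(w)=\sum_{1\le|\cT|\le m}G_\cT^{\{\Lambda^{|\cT|}W\le N\}}(w).
\]
On each cell $[t_n,t_{n+1})$, where $t_n=n\tau$, these functions depend only on the restriction of $w$ to that cell. Comparing the definition of $V_\cT$ with \eqref{coef} shows that \eqref{scheme} is equivalent to
\begin{equation}\label{vscheme}
v^{n+1}=v^n+\int_{t_n}^{t_{n+1}}G^N(w^N)\dd t,\qquad v^n=\e^{-it_n\Delta}u^n,
\end{equation}
where $w^N$ is the step function with value $v^n$ on $[t_n,t_{n+1})$.

\begin{lemma}[Truncated trees]\label{lem:tree}
Let $\ell=|\cT|\ge1$. For every set $\cS$,
\begin{equation}\label{t1}
\|G_\cT^\cS(w_1,\dots,w_\nu)\|_{Z^r}\le C^\ell\tau^{\theta(\ell-1)}\prod_{a}\|w_a\|_{Y^r}.
\end{equation}
If $W>L>0$ on $\cS$, then also
\begin{equation}\label{t2}
\|G_\cT^\cS(w_1,\dots,w_\nu)\|_{Z^r}\le C^\ell\tau^{\theta(\ell-1)}L^{-\gamma}\prod_{a}\|w_a\|_{Y^{r+\gamma}}.
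\end{equation}
\end{lemma}

\begin{proof}
By \eqref{a} and \eqref{b}, induction on the tree gives $\|V_\cT\|_{Y^\rho}\le(C\tau^\theta)^\ell\prod_a\|w_a\|_{Y^\rho}$. A second induction gives
\begin{equation}\label{tame}
\|G_\cT(w_1,\dots,w_\nu)\|_{Z^\sigma}\le C^\ell\tau^{\theta(\ell-1)}\sum_b\|w_b\|_{Y^\sigma}\prod_{a\ne b}\|w_a\|_{Y^\rho},\qquad\sigma\in\{\rho,r\}.
\end{equation}
Since $\rho<r$, the series defining $G_\cT^\cS$ converges absolutely in $Z^\rho$ and may be regrouped.

Fix the leading position $j$ and the sizes $M_a$, $a\ne j$. Let $E$ be the set of all $M_j$ that complete these to a tuple in $\cS$ with leading position $j$. The corresponding part of $G_\cT^\cS$ is $G_\cT$ evaluated at $P_Ew_j$ and the $P_{M_a}w_a$. Every element of $E$ is at least $M_a$, whence
\[
\|P_{M_a}w_a\|_{Y^r}\|P_Ew_j\|_{Y^\rho}\le\|P_{M_a}w_a\|_{Y^\rho}\|P_Ew_j\|_{Y^r}.
\]
By \eqref{tame}, the norm of this part in $Z^r$ is therefore at most
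\begin{equation}\label{part}
\nu\,C^\ell\tau^{\theta(\ell-1)}\|P_Ew_j\|_{Y^r}\prod_{a\ne j}\|P_{M_a}w_a\|_{Y^\rho}.
\end{equation}
Using $\|P_{M_a}w_a\|_{Y^\rho}\le M_a^{\rho-r}\|w_a\|_{Y^r}$ and summing over $j$ and the $M_a$, we obtain \eqref{t1}.

If $W>L$ on $\cS$, then every element of $E$ exceeds $L\prod_{a\ne j}M_a^{-\kappa}$. Hence \eqref{part} is at most
\[
\nu\,C^\ell\tau^{\theta(\ell-1)}L^{-\gamma}\prod_a\|w_a\|_{Y^{r+\gamma}}\prod_{a\ne j}M_a^{\rho-r+(\kappa-1)\gamma}.
\]
The last exponent is negative by \eqref{rho}, and summation gives \eqref{t2}.
\end{proof}

\begin{lemma}[Stability]\label{lem:stab}
Let $\|w\|_{Y^r},\|z\|_{Y^r}\le\cR$. If $\tau$ is sufficiently small, depending on $\cR$, then
\[
\|G^N(w)-G^N(z)\|_{Z^r}\le C\cR^{2p}\|w-z\|_{Y^r}.
\]
\end{lemma}

\begin{proof}
By multilinearity and \eqref{t1}, the Lipschitz constant is at most
\[
\sum_{\ell\ge1}2^{q\ell}(2p\ell+1)\,C^\ell\tau^{\theta(\ell-1)}\cR^{2p\ell}.
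\]
For small $\tau$ this is at most twice its first term.
\end{proof}

From now on $\tau<1$, and $\tau^{\theta m}$ is read as $0$ when $m=\infty$.

\begin{lemma}[Consistency]\label{lem:cons}
Let $\|w\|_{Y^{r+\gamma}}\le\cR$. If $\tau$ is sufficiently small, depending on $\cR$, then the series $G(w)$ converges absolutely in $Z^r$, and
\begin{equation}\label{c1}
\|G(w)-G^N(w)\|_{Z^r}\le c\,(\tau^{\theta m}+N^{-\gamma}).
\end{equation}
With $L_\ell=(N\Lambda^{-\ell})^{1/(\kappa(2p\ell+1))}$, we also have
\begin{equation}\label{c2}
\|G(w)-G^N(w)\|_{Z^r}\le c\,\Big(\tau^{\theta m}+\sum_{\ell\ge1}2^{-\ell}\|P_{>L_\ell}w\|_{Y^r}\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{t1} the series converges, and the trees with $\ell>m$ contribute at most $c\tau^{\theta m}$. For $\ell\le m$ the omitted part is $G_\cT^\cS(w)$ with $\cS=\{W>N\Lambda^{-\ell}\}$. By \eqref{t2}, these parts contribute at most
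\[
N^{-\gamma}\sum_{\ell\ge1}2^{q\ell}C^\ell\Lambda^{\gamma\ell}\tau^{\theta(\ell-1)}\cR^{2p\ell+1}\le cN^{-\gamma}.
\]
This proves \eqref{c1}. Every tuple in $\cS$ has an entry larger than $L_\ell$, so $G_\cT^\cS(P_{\le L_\ell}w)=0$. Subtracting this from $G_\cT^\cS(w)$ and using \eqref{t1} gives \eqref{c2}.
\end{proof}

We can now prove the global error bound.

\begin{theorem}\label{thm:main}
Let $r>r_*$, $\gamma\ge0$, $m\in\mathbb N\cup\{\infty\}$, and assume \eqref{rho}. Let $u$ be a solution of \eqref{nls} in $H^{r+\gamma}$ on $[0,T]$. There are $\tau_0>0$, $N_0$ and $c$ such that, for $\tau\le\tau_0$, $N\ge N_0$ and $t_n\le T$, the scheme \eqref{scheme} satisfies
\[
\|u(t_n)-u^n\|_r\le c\,(\tau^{\theta m}+\varepsilon_N).
\]
If $\gamma>0$, then $\varepsilon_N=N^{-\gamma}$, and $\tau_0,N_0,c$ depend on $u$ only through $\sup_{t\le T}\|u(t)\|_{r+\gamma}$. If $\gamma=0$, then $\varepsilon_N$ depends on $u$ but not on $\tau$, and $\varepsilon_N\to0$ as $N\to\infty$.
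\end{theorem}

\begin{proof}
Put $R=1+\sup_{t\le T}\|u(t)\|_s$ and $\cR=4C_0R$, where $C_0\ge1$ is a constant for \eqref{c} with $\sigma\in\{r,s\}$. Below, $h_0\le1$ and then $\tau_0\le h_0/2$ are chosen small in terms of $R$. Let $I=[t_{n_0},t_{n_1})\subset[0,T]$ have length at most $h_0$, and write $e_n=\|v(t_n)-v^n\|_r=\|u(t_n)-u^n\|_r$.

\emph{Step 1: a bound for the exact solution.} The function $v_I=\one_Iv$ belongs to $Y^s$ and is a fixed point of
\begin{equation}\label{fix}
z\mapsto\one_Iv(t_{n_0})+\cI_IF(z).
\end{equation}
By Lemma~\ref{lem:spaces}, this map is a contraction of the ball of radius $2C_0R$ in $Y^s$ if $h_0$ is small. Any two fixed points $z,z'\in Y^s$ coincide. Indeed, on a subinterval $I'$ at whose left endpoint they agree,
\[
\|\one_{I'}(z-z')\|_{Y^s}\le C|I'|^\theta\big(\|z\|_{Y^s}+\|z'\|_{Y^s}\big)^{2p}\|\one_{I'}(z-z')\|_{Y^s},
\]
and finitely many sufficiently short subintervals cover $I$. Hence $\|v_I\|_{Y^s}\le2C_0R$.

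\emph{Step 2: an equation for the exact grid values.} Let $w$ equal $v(t_n)$ on each cell $[t_n,t_{n+1})\subset I$ and vanish outside $I$. Duhamel's formula on the cells reads
\begin{equation}\label{cells}
v_I=w+\cJ_\tau F(v_I).
\end{equation}
Thus $\|w\|_{Y^s}\le3C_0R$ for small $\tau_0$. By \eqref{t1} and \eqref{b}, the series $z=\sum_\cT V_\cT(w)$ converges absolutely in $Y^r$, with $\|z\|_{Y^r}\le\cR$. Multilinearity gives $F(z)=G(w)$, so $z=w+\cJ_\tau F(z)$. The right-hand side has Lipschitz constant $C\tau^\theta\cR^{2p}<1$ on the ball of radius $\cR$ in $Y^r$. Therefore $z=v_I$ and $F(v_I)=G(w)$.

The operator $\cK=\cI_I-\one_I\cJ_\tau$ integrates from $t_{n_0}$ to the last grid point not exceeding $t\in I$. Its norm from $Z^r$ to $Y^r$ is at most $Ch_0^\theta$, and we have shown that
\begin{equation}\label{exact}
w=\one_Iv(t_{n_0})+\cK G(w).
\end{equation}

\emph{Step 3: comparison with the numerical solution.} Assume $e_{n_0}\le1$, so that $\|v^{n_0}\|_r\le R$. By Lemma~\ref{lem:stab} and $G^N(0)=0$, for small $h_0$ the map
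\[
z\mapsto\one_Iv^{n_0}+\cK G^N(z)
\]
sends the ball of radius $\cR$ in $Y^r$ into itself, with Lipschitz constant at most $1/2$. Its fixed point is a step function whose values obey \eqref{vscheme}, so it is $w_I^N=\one_Iw^N$. Put $\delta=\|G(w)-G^N(w)\|_{Z^r}$. Subtracting the fixed point equation from \eqref{exact} gives
\[
\|w-w_I^N\|_{Y^r}\le C_0e_{n_0}+\tfrac12\|w-w_I^N\|_{Y^r}+C\delta .
\]
Together with \eqref{c} and Lemma~\ref{lem:stab}, this yields
\begin{equation}\label{block}
e_n\le e_{n_0}+C\|G(w)-G^N(w_I^N)\|_{Z^r}\le c\,(e_{n_0}+\delta),\qquad n_0\le n\le n_1 .
\end{equation}

\emph{Step 4: conclusion.} If $\gamma>0$, then $e_0\le RN^{-\gamma}$, and $\delta\le c(\tau^{\theta m}+N^{-\gamma})$ by \eqref{c1}.

If $\gamma=0$, let $\tilde v=\one_{[0,T]}v\in Y^r$ and
\[
\eta(L)=\|P_{>L}\tilde v\|_{Y^r}+\|P_{>L}F(\tilde v)\|_{Z^r}.
\]
This function is bounded and tends to zero as $L\to\infty$. For the $L^\infty$ spaces this is because $v$ and $F(v)$ have compact range in $H^r$. By \eqref{cells} we have $w=\one_I(\tilde v-\cJ_\tau F(\tilde v))$, so $\|P_{>L}w\|_{Y^r}\le C\eta(L)$. Set $\varepsilon_N=e_0+\sum_{\ell\ge1}2^{-\ell}\eta(L_\ell)$. This quantity is independent of $\tau$ and tends to zero by dominated convergence. By \eqref{c2}, $\delta\le c(\tau^{\theta m}+\varepsilon_N)$.

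In both cases we apply \eqref{block} on at most $1+2T/h_0$ consecutive intervals. The condition $e_{n_0}\le1$ holds on each of them if $\tau_0$ is small and $N_0$ is large. This proves the theorem.
\end{proof}

\begin{corollary}\label{cor}
Let $r>r_*$, $\gamma>0$ and $\omega>0$. For any finite $m\ge\omega/\theta$, the scheme \eqref{scheme} satisfies \eqref{main} for $\tau\le\tau_0$ and $N\ge N_0$, and costs $O(N^d)$ operations per step. If $r>d/2$ and $(\kappa-1)\gamma<r-d/2$, its order in time is at least $m$. The same statements hold for $\gamma=0$, with $N^{-\gamma}$ replaced by $\varepsilon_N$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:cost}. Under the additional condition, choose $\rho>d/2$ in \eqref{rho}, so that $\theta=1$.
\end{proof}

In particular, under the assumptions of \cite{OS}, the choice $m=1$ with $\kappa$ close to $1$ replaces the time error $\tau^\gamma$ of \eqref{OS} by $\tau$. For the cubic equation in one and two dimensions, and for the quintic equation in one dimension, we have $r_*=0$. There, taking $r$ small gives the $L^2$ error $c(\tau^\omega+N^{-s+\epsilon})$ for solutions in $H^s$, for all $s,\omega,\epsilon>0$.

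\section{Optimal complexity}

Fix $R,T>0$. Let $\mathcal D$ be the set of initial values whose solution in $H^s$ exists on $[0,T]$ and satisfies $\sup_{t\le T}\|u(t)\|_s\le R$.

\begin{theorem}\label{thm:opt}
Let $s>r>r_*$.
\begin{enumerate}
\item[(i)] Take $m=\infty$, $\Lambda=\Lambda_0$, and $\kappa$ as in \eqref{rho} with $\gamma=s-r$. There is a step size $\tau$, independent of $N$, for which \eqref{scheme} approximates $u(T)$ in $H^r$ with error at most $cN^{-(s-r)}$, for all $u(0)\in\mathcal D$ and $N\ge N_0$. The total cost is at most $cN^d$ operations.
\item[(ii)] Consider any deterministic algorithm that accesses $u(0)$ through at most $n\ge1$ real-linear functionals, possibly chosen adaptively. For some trigonometric polynomial $u(0)\in\mathcal D$, its error at time $T$ in $H^r$ is at least $c^{-1}n^{-(s-r)/d}$.
\end{enumerate}
Consequently, if evaluating a functional counts as one operation, the cost of computing $u(T)$ to accuracy $\varepsilon$ in $H^r$, uniformly on $\mathcal D$, is of exact order $\varepsilon^{-d/(s-r)}$ as $\varepsilon\to0$.
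\end{theorem}

\begin{proof}
For (i), take $\tau=T/\lceil T/\tau_0\rceil$ in Theorem~\ref{thm:main} and apply Lemma~\ref{lem:cost}.

For (ii) we use the standard adversary argument \cite{TWW}, after an observation on small data. If $\|v(t_I)\|_s\le2\delta$ and $\delta$ is small, then the map \eqref{fix}, with initial value $v(t_I)$, is a contraction on a small ball in $Y^s$ for any $|I|\le1$. Lemma~\ref{lem:spaces} then gives, for $\sigma\in\{r,s\}$ and $t\in\bar I$,
\[
\|v_I\|_{Y^\sigma}\le C\|v(t_I)\|_\sigma,\qquad \|v(t)-v(t_I)\|_\sigma\le C\delta^{2p}\|v(t_I)\|_\sigma .
\]
Iterating $\lceil T\rceil$ times, we find $\delta=\delta(R,T)>0$ such that every $f$ with $\|f\|_s\le\delta$ lies in $\mathcal D$ and its solution satisfies $\|u(T)\|_r\ge\frac12\|f\|_r$.

Run the algorithm on the initial value $0$. Choose a dyadic $N\le Cn^{1/d}$ such that the range of $P_{\le N}$ has real dimension greater than $n$. This range contains an $f$ with $\|f\|_s=\delta$ that is annihilated by all the functionals used. The algorithm then returns the same output for $f$ and for $-f$. The corresponding solutions are $u$ and $-u$, so one of the two errors is at least
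\[
\|u(T)\|_r\ge\tfrac12\|f\|_r\ge\tfrac12\delta N^{-(s-r)}.\qedhere
\]
\end{proof}

\section{Weaker norms}\label{sec:weak}

For $r\le r_*$, condition \eqref{rho} fails, and our estimates do not allow us to discard the terms of large weight. If $s>d/2$, these terms can instead be estimated by sampling. Random Fourier trees were used by Le Jan and Sznitman \cite{LJS} to represent solutions of the Navier--Stokes equations. Here they serve only as a correction to \eqref{scheme}.

Let $s>d/2$, $0<r<s$ and $\gamma=s-r$. Choose $\lambda$, $\kappa$ and $\alpha$ with
\[
\max\{d/2,r,\gamma\}<\lambda<s,\qquad \kappa=\lambda/\gamma,\qquad d/\kappa<\alpha<\min\{d,2\gamma\}.
\]
The last interval is nonempty because $\lambda>\gamma$ and $\lambda>d/2$. Take $m=\infty$ and $\Lambda=\Lambda_0$.

A sample is drawn as follows. Choose $\ell\ge1$ with probability proportional to $A^{-\ell}$. Then choose a tree $\cT$ with $|\cT|=\ell$ and a position $j\le\nu$, both uniformly. Finally, draw the $k_a$ independently from $\{\sz k\le N\}$, with probabilities proportional to $\sz{k}^{-\alpha}$ for $a=j$ and to $\sz{k}^{-\kappa\alpha}$ for $a\ne j$. Let $\pi$ be the probability of the outcome. If $j$ is the leading position of $\kk$ and $\Lambda^\ell W(\kk)>N$, put
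\[
X=\pi^{-1}c_\cT(\tau,\kk)\,\hat u^n_\kk\,\e^{i\Sigma\kk\cdot x},
\]
and otherwise put $X=0$. The \emph{randomized scheme} adds, inside the bracket in \eqref{scheme}, the mean of $\lceil N^d\rceil$ independent copies of $P_{\le N}X$, drawn afresh in each step. We count a draw from a tabulated distribution as one operation. A sample then costs $C^\ell$ operations, with $C$ independent of $A$. We fix $A$ so large that its expected cost is finite.

\begin{theorem}\label{thm:weak}
Let $s>d/2$ and $0<r<s$. There is a step size $\tau$, independent of $N$, with the following property. For every $\epsilon>0$ there are $c$ and $N_0$ such that, for each $u(0)\in\mathcal D$ and $N\ge N_0$, the randomized scheme satisfies
\[
\max_{t_n\le T}\|u(t_n)-u^n\|_r\le cN^{-(s-r)}
\]
with probability at least $1-\epsilon$. Its expected total cost is $O(N^d)$.
\end{theorem}

\begin{proof}
Let $\phi^\tau$ be the exact flow of \eqref{nls}, and let $\mathcal B$ be the ball of radius $R+1$ in $H^\lambda$. We fix $\tau$ small in terms of $R$, with $T/\tau\in\mathbb N$. The cost bound then follows from Lemma~\ref{lem:cost} and the choice of $A$.

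By \eqref{coef}, $|c_\cT(t,\kk)|\le(|\mu|t)^\ell$. Since $\lambda>d/2$, the series \eqref{series} converges absolutely for $f\in\mathcal B$ and $t\le\tau$, and it represents the twisted solution. The product estimate $\|fg\|_r\le C\|f\|_r\|g\|_\lambda$ and Gronwall's inequality give
\[
\|\phi^\tau(f)-\phi^\tau(g)\|_r\le2\|f-g\|_r\qquad\text{for }f,g\in\mathcal B .
\]

Condition on $u^n=f\in\mathcal B$, and recall that $f=P_{\le N}f$. The expectation of $X$ is the sum of all terms of \eqref{series} that \eqref{scheme} omits. Hence $u^{n+1}=P_{\le N}\phi^\tau(f)+\xi^n$, where $\xi^n$ has mean zero. Since $\alpha<d<\kappa\alpha$, an outcome with leading position $j$ has probability $\pi\ge C^{-\ell}N^{\alpha-d}W(\kk)^{-\alpha}$. Using also $\sz{\Sigma\kk}\le2\nu\sz{k_j}$, we obtain
\[
\mathbb E\|\xi^n\|_r^2\le N^{-d}\,\mathbb E\|X\|_r^2\le\sum_{\ell\ge1}(C\tau^2)^\ell\sum_{\Lambda^\ell W(\kk)>N}\Big(\frac{W(\kk)}N\Big)^{\alpha}\sz{k_j}^{2r}|\hat f_\kk|^2 .
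\]
In the inner sum, $(W/N)^\alpha\le(\Lambda^\ell W/N)^{2\gamma}$ and $W^{2\gamma}\sz{k_j}^{2r}=\sz{k_j}^{2s}\prod_{a\ne j}\sz{k_a}^{2\lambda}$. Therefore, for small $\tau$,
\begin{equation}\label{var}
\mathbb E\|\xi^n\|_r^2\le N^{-2\gamma}\|f\|_s^2\sum_{\ell\ge1}\big(C\tau^2\|f\|_\lambda^{4p}\big)^\ell\le N^{-2\gamma}\|f\|_s^2 .
\end{equation}

Choose $B$ with $T/(\tau B^2)\le\epsilon$, and define $a_0=R$ and $a_{n+1}=R+2a_n+B(2R+a_n)$. Suppose that $\|u(t_n)-u^n\|_r\le a_nN^{-\gamma}$, which is true for $n=0$. Since $u^n=P_{\le N}u^n$, it follows that
\[
\|u(t_n)-u^n\|_\sigma\le(a_n+R)N^{\sigma-s}\qquad\text{for }r\le\sigma\le s .
\]
Thus $\|u^n\|_s\le2R+a_n$, and $u^n\in\mathcal B$ if $N_0$ is large. By \eqref{var} and Markov's inequality, $\|\xi^n\|_r\le B(2R+a_n)N^{-\gamma}$ with conditional probability at least $1-B^{-2}$. In that event,
\[
\|u(t_{n+1})-u^{n+1}\|_r\le RN^{-\gamma}+2\|u(t_n)-u^n\|_r+\|\xi^n\|_r\le a_{n+1}N^{-\gamma}.
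\]
A union bound over the $T/\tau$ steps completes the proof.
\end{proof}

When $r_*>0$, two questions remain open for $0<r\le r_*$. We do not know whether the bound of Theorem~\ref{thm:weak} can be attained deterministically, nor whether it holds for $r_*<s\le d/2$.

\end{document}
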